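# Truthful Allocation with Polylogarithmic Envy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a truthful-in-expectation mechanism, without payments, that allocates any number of indivisible goods to $n$ additive agents so that every outcome is envy-free up to $O(\log^2 n)$ goods. The best previous bound was $O(\sqrt n)$. We also prove that $\Omega(\sqrt n)$ is necessary when the assignment probabilities ignore the reports, and that $\Omega(\log n)$ is necessary when they are all $O(1/n)$, as ours are.

## 1. Introduction

There is a set $N$ of $n\ge2$ agents and a set $M$ of $m$ goods. Agent $i$ has an additive valuation $v_i\in\mathbb R_{\ge0}^M$. An *allocation* is a partition $(A_1,\dots,A_n)$ of all of $M$. It is *EF-$c$* if, for all $i,j$, some $S\subseteq A_j$ with $|S|\le c$ satisfies $v_i(A_i)\ge v_i(A_j\setminus S)$.

A *mechanism* maps reported valuations to a lottery over allocations. Its *marginals* are $x_{ig}=\Pr[g\in A_i]$. It is *truthful in expectation* (TIE) if reporting $v_i$ maximizes $\langle v_i,x_i\rangle$, whatever the others report.

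**Previous results.** No deterministic truthful mechanism guarantees EF-$c$ for any fixed $c$, even for two agents [1, 4]. Bu and Tao [4] gave TIE mechanisms whose outcomes are always

- EF-1 for two agents;
- envy-free up to adding one good and removing one good for three agents;
- EF-$O(\sqrt n)$ for $n$ agents.

The last mechanism randomly assigns the parts of a consensus partition of Manurangsi and Suksompong [12]. That method cannot beat $\sqrt n$, by the discrepancy lower bound of Manurangsi and Meka [11]. To our knowledge, $O(\sqrt n)$ has remained the best bound for general $n$. Later work obtained TIE mechanisms guaranteeing an $\Omega(1/\log n)$ fraction [2] and then a constant fraction [10] of the maximin share, and envy-freeness with high probability for random valuations [9]. These results give no worst-case EF-$c$ guarantee.

**New results.**

**Theorem 1.** For all $n$ and $m$ there is a TIE mechanism whose every outcome is EF-$O(\log^2 n)$. The implied constant is absolute. All marginals lie in $[0.99/n,\,1.01/n]$, and agent $i$'s expected value is at least $v_i(M)/n$. For rational reports, the lottery can be computed in expected polynomial time.

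**Theorem 2.** Let $n$ be sufficiently large. Suppose a mechanism, truthful or not, outputs only EF-$c$ allocations for every $m$ and every profile of $\{0,1\}$ valuations.

(a) If its marginals do not depend on the reports, then $c=\Omega(\sqrt n)$.

(b) If its marginals are at most $\Lambda/n$, where $\Lambda\ge1$, then $c\ge\frac12\left\lfloor\frac{\ln n}{2\ln(16\Lambda)}\right\rfloor$.

Thus Theorem 1 is within a factor $O(\log n)$ of optimal among mechanisms with marginals $O(1/n)$. Bu and Tao asked whether the known truthful rules with marginals at most $2/n$ can be implemented by EF-1 allocations. Part (b) shows that they cannot for large $n$. We do not settle whether some other TIE mechanism achieves EF-1 or EF-$O(1)$.

**Approach.** We start from equal division and let each pair of agents trade through a common menu, as in [7, 14]. Trading gives agent $i$ an expected advantage over agent $j$ that grows with their disagreement, and this advantage can absorb rounding noise. Garg, Narayan and Shen [9] use this principle for random valuations. In the worst case, an unbounded number of goods dilutes the advantage, and nearly identical agents have almost none. We use three ingredients to overcome this.

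1. We weight the goods by a variant of leverage scores. The total weight is polynomial in $n$, and removing an agent changes the weights only slightly. Each pair can therefore use weights computed without its own reports (Section 3).
2. We design a menu whose advantage is proportional to weighted squared disagreement, up to a factor $O(\log n)$ (Sections 4 and 5).
3. We round so that the variance of envy is bounded in terms of the same weighted squared disagreement (Section 6).

A separation argument then turns "with high probability" into "always", with exact marginals (Section 7).

## 2. Preliminaries

We use three published tools. For matrices, $\|\cdot\|$ denotes the operator norm.

**Freedman's inequality [6].** If a martingale has increments of absolute value at most $R$ and total conditional variance at most $V$, then it ever moves by $s$ or more with probability at most $2\exp(-s^2/(2V+2Rs/3))$.

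**Matrix Bernstein [15].** If $X_g$ are independent, mean-zero, symmetric $n\times n$ matrices with $\|X_g\|\le R$ and $\|\sum\mathbb EX_g^2\|\le V$, then $\Pr[\|\sum X_g\|\ge s]\le 2n\exp(-s^2/(2V+2Rs/3))$.

**Bansal's rounding theorem [3, main theorem with slack $1/4$].** Suppose an efficient rule names at most $3F/4$ linear forms whenever the current point of $[0,1]^d$ has $F>0$ fractional coordinates. Then a randomized polynomial-time algorithm moves any $z\in[0,1]^d$ to a point $Z\in\{0,1\}^d$, by steps that fix integral coordinates and preserve the currently named forms. Moreover $\mathbb EZ=z$, and for every $w\in[-1,1]^d$,
$$\Pr[|\langle w,Z-z\rangle|\ge s]\le2\exp\left(-\frac{s^2}{160(\sum_e w_e^2z_e+s/3)}\right).\tag{1}$$

**Parameters.** We do not optimize constants. Let $C$ be a sufficiently large absolute constant, and put
$$L=\lceil10^6n\ln n\rceil,\qquad T=\lceil3\log_2n\rceil,\qquad k=\lceil C\ln^2n\rceil,\qquad h=nk.$$

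For $n$ below any fixed constant, Theorem 1 follows as in [4], by applying a uniformly random cyclic shift to the consensus partition of [12]. If $m\le h$, apply such a shift to a fixed partition into bundles of at most $k$ goods. So assume that $n$ is sufficiently large and $m>h$.

**Truncation.** Let $H_i$ consist of agent $i$'s $h$ best goods, with ties broken by index, and let $\tau_i=\min_{g\in H_i}v_{ig}$. Define $u_i\in[0,1]^M$ by $u_{ig}=1$ on $H_i$ and $u_{ig}=v_{ig}/\tau_i$ elsewhere, with $0/0=0$. Then $v_i\ge\tau_iu_i$, with equality outside $H_i$.

Call an allocation *acceptable* if, for all $i,j$,
$$k/4\le|A_j\cap H_i|\le2k\qquad\text{and}\qquad u_i(A_j)-u_i(A_i)\le k/4.\tag{2}$$
An acceptable allocation is EF-$2k$, because
$$v_i(A_j\setminus H_i)=\tau_i\big(u_i(A_j)-|A_j\cap H_i|\big)\le\tau_iu_i(A_i)\le v_i(A_i).$$
It therefore suffices to find truthful marginals that are a convex combination of acceptable allocations. We identify allocations with their $0/1$ matrices.

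## 3. Stable weights

Write $c_g=(u_{ig})_{i\in N}\in[0,1]^n$. The weights below are related to the reweighted leverage scores of Cohen et al. [5]. The equation defining them is a regularized form of Maronna's scatter equation [13].

**Lemma 3.** For each $I\subseteq N$, one can deterministically compute, in polynomial time and from $(u_i)_{i\in I}$ alone, a vector $a^I\in[\frac1{2m},1]^M$ such that:

(a) $\|a^I\|_1\le nL+1$.

(b) $\|a^I-a^J\|_1\le L|I\setminus J|+2$ whenever $J\subseteq I$.

(c) With $a=a^N$, $\omega_g=1-a_g$ and $G=\mathrm{Id}+\sum_g\omega_gc_gc_g^\top$, every good satisfies
$$\omega_g\,c_g^\top G^{-1}c_g\le 2a_g/L.$$

*Proof.* Let $c_g^I$ be the restriction of $c_g$ to $I$. For $\theta\in(0,1]^M$ define
$$G^I(\theta)=\mathrm{Id}+\sum_g\theta_gc^I_g(c^I_g)^\top,\qquad q^I_g(\theta)=(c^I_g)^\top G^I(\theta)^{-1}c^I_g,\qquad \Phi^I(\theta)_g=\frac1{1+Lq_g^I(\theta)}.$$
We have $0\le q_g^I\le n$, and $\Phi^I$ preserves the coordinatewise order.

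Give $(0,1]^M$ the complete metric $\max_g|\ln\theta_g-\ln\theta'_g|$. Moving $\theta$ by distance $\delta$ changes each $q_g^I$ by a factor of at most $e^\delta$. The derivative of $s\mapsto\ln(1+Le^s)$ is at most $nL/(1+nL)$ for $s\le\ln n$. Hence $\Phi^I$ is a contraction with this factor. Let $\theta^I$ be its fixed point. Since $1-\theta_g^I=L\theta^I_gq^I_g(\theta^I)$,
$$\sum_g(1-\theta_g^I)=L\big(|I|-\operatorname{tr}G^I(\theta^I)^{-1}\big)\le nL.\tag{3}$$

Let $J\subseteq I$. For positive definite $P$,
$$c^\top P^{-1}c=\max_y\,(2\langle c,y\rangle-y^\top Py).$$
Restricting $y$ to vectors supported on $J$ gives $q^I_g(\theta)\ge q^J_g(\theta)$. Taking $c$ to be a coordinate vector gives, in the same way, $\operatorname{tr}G^I(\theta)^{-1}\ge\operatorname{tr}G^J(\theta)^{-1}$.

Thus $\Phi^I\le\Phi^J$, and iterating both maps from the all-ones vector shows that $\theta^I\le\theta^J$. Consequently
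$$\operatorname{tr}G^I(\theta^I)^{-1}\ge\operatorname{tr}G^I(\theta^J)^{-1}\ge\operatorname{tr}G^J(\theta^J)^{-1}.$$
By (3), $\|\theta^I-\theta^J\|_1=\sum_g(\theta_g^J-\theta_g^I)\le L|I\setminus J|$.

The values of $\Phi^I$ lie in $[1/(1+nL),1]^M$. So $O(nL\log(nm))$ iterations, rounded to $O(\log(nm))$ bits, approximate $\theta^I$ within distance $1/(100m)$. Multiplying the result by $1-\frac3{4m}$ gives a vector $\omega^I$ with
$$(1-\tfrac1m)\theta^I\le\omega^I\le(1-\tfrac1{2m})\theta^I.$$
Set $a^I=\mathbf 1-\omega^I$. Parts (a) and (b) follow from $\|\omega^I-\theta^I\|_1\le1$. For (c), we have $G\succeq G^N(\theta^N)/2$, so
$$\omega_gc_g^\top G^{-1}c_g\le2\theta_g^Nq_g^N(\theta^N)=2(1-\theta_g^N)/L\le2a_g/L.\qquad\square$$

## 4. The menu

Given $S\subseteq M$, add two dummy goods of value zero and offer the following choice:

> Choose distinct goods $e,g$ and a number $y\in[0,3/5]$. Receive an amount $1-y^2$ of $e$ and an amount $y$ of $g$.

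On this interval $1-y^2\ge y$. So for valuation $v$ it is optimal to take $e$ to be the best good, $g$ the second best, and $y=v_g/(2v_e)\in[0,1/2]$. We break ties by index, rank the dummies last, and take $y=0$ if $v_e=0$.

Let $d(v,S)\in[0,1]^M$ be the chosen bundle with the dummies omitted. It satisfies $\|d(v,S)\|_1\le5/4$, and it depends on $v$ only through $v|_S$, up to positive scaling.

For $a\in[0,1]^M$, let $S_t$ contain each good $g$ independently with probability $2^{-t}a_g$. Define
$$b(v,a)=\frac1T\sum_{t=1}^T2^t\,\mathbb E\,d(v,S_t).$$
This can be computed exactly in polynomial time, since the probability that a given pair is the top two in $S_t$ is an explicit product.

**Lemma 4.** For all valuations $v,v'$ and all $a,a'\in[0,1]^M$:

(a) $b(v,a)\in[0,1]^M$ and $\langle v,b(v,a)\rangle\ge\langle v,b(v',a)\rangle$.

(b) $\|b(v,a)-b(v,a')\|_1\le\frac52\|a-a'\|_1$.

(c) $\|b(v_i,a)-b(u_i,a)\|_1\le\frac52h$ for every agent $i$.

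*Proof.* We have $b(v,a)_g\le a_g$, and $d(v,S)$ is optimal for $v$ for each $S$. This gives (a). For (b), couple the two samples at scale $t$ so that they differ with probability at most $2^{-t}\|a-a'\|_1$. For (c), note that $d(v_i,S_t)=d(u_i,S_t)$ unless $S_t$ meets $H_i$, which has probability at most $2^{-t}h$. $\square$

The next lemma bounds an agent's advantage below by a weighted squared disagreement.

**Lemma 5.** Let $a,u'\in[0,1]^M$ with $\|a\|_1\le2^{T+1}$. There is a partition $B_0,\dots,B_T$ of $M$ with the following property. For every $u\in[0,1]^M$ there is $f\in[0,1]^M$ that is a scalar multiple of $u'$ on each class $B_t$ and satisfies
$$\langle u,b(u,a)-b(u',a)\rangle\ge\frac1{400T}\Big(\sum_ga_g(u_g-f_g)^2-2\Big).$$

*Proof.* Order the goods by decreasing $u'$, with ties broken by index. Let $P_t$ be the longest prefix of $a$-weight at most $2^t$. Put $B_0=P_1$ and $B_t=P_{t+1}\setminus P_t$ for $1\le t\le T$. Set $f=0$ on $B_0$. This class contributes at most $2$ to the sum.

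Let $\Delta(S)=\langle u,d(u,S)-d(u',S)\rangle$, which is nonnegative. Fix $t\ge1$ with $B_t\ne\emptyset$. Then $P_t$ has weight at least $2^t-1\ge2^{t-1}$.

For $e\in P_t$ and $g\in B_t$, consider the event $S_t\cap P_{t+1}=\{e,g\}$. These events are disjoint. Since $1-s\ge4^{-s}$ on $[0,1/2]$, each has probability at least $a_ea_g4^{-t}/16$.

On this event, $u'$ chooses $(e,g,y)$ with $y=u'_g/(2u'_e)$. Put $r_{eg}=u_g-2yu_e\in[-2y,1]$. Then $y+r_{eg}/10\in[0,3/5]$ is also an allowed choice. Comparing the two choices under $u$ gives
$$\Delta(S_t)\ge\frac{r_{eg}^2}{10}-\frac{u_er_{eg}^2}{100}\ge0.09\,r_{eg}^2.$$
Therefore
$$2^t\,\mathbb E\Delta(S_t)\ge\frac{0.09}{16}\,2^{-t}\sum_{e\in P_t}a_e\sum_{g\in B_t}a_gr_{eg}^2\ge\frac1{400}\min_{e\in P_t}\sum_{g\in B_t}a_gr_{eg}^2.$$
For a minimizing $e$, define $f_g=u_eu'_g/u'_e$ on $B_t$, or $f_g=0$ if $u'_e=0$. Then $f_g\in[0,1]$ and $r_{eg}=u_g-f_g$. Averaging over $t$ proves the lemma. $\square$

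## 5. The truthful marginals

The mechanism's marginals are
$$x_i=\frac1n\mathbf 1+\frac1{100n^2}\sum_{l\ne i}\Big(b\big(v_i,a^{N\setminus\{i,l\}}\big)-b\big(v_l,a^{N\setminus\{i,l\}}\big)\Big).\tag{4}$$

The pair terms cancel in $\sum_ix_i$, so every good is fully allocated. All entries lie in $[0.99/n,1.01/n]$.

Agent $i$'s report affects her row only through the first argument of the terms $b(v_i,\cdot)$. By Lemma 4(a), the truth maximizes her value for each of these terms. **Hence every mechanism with marginals (4) is TIE.** The same lemma shows that each summand has nonnegative value to her, so $\langle v_i,x_i\rangle\ge v_i(M)/n$.

It remains to implement $x$. The implementation may use all reports without affecting incentives.

From now on let $a=a^N$, so that $\|a\|_1\le nL+1\le n^3/5$. Apply Lemma 5 with $u'=u_j$ to obtain classes $B_0^j,\dots,B_T^j$, and with $u=u_i$ to obtain a vector $f^{ij}$. Define
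$$w^{ij}=u_i-f^{ij},\qquad W_{ij}=\sum_ga_g(w_g^{ij})^2,\qquad \mu_{ij}=\frac{W_{ij}}{40000\,Tn}.$$

**Lemma 6.** For all $i,j$, we have $\langle u_i,x_i-x_j\rangle\ge\mu_{ij}-k/8$.

*Proof.* Let $\beta_i=b(u_i,a)$, and let $\bar\beta$ be the average of the $\beta_i$. By Lemmas 3 and 4,
$$\|b(v_i,a^{N\setminus\{i,l\}})-\beta_i\|_1\le\tfrac52(2L+2+h)\le3h.$$
So $x_i$ is within $\ell_1$-distance $6h/(100n)=0.06k$ of $\frac1n\mathbf 1+\frac1{100n}(\beta_i-\bar\beta)$. Lemma 5 now gives
$$\langle u_i,x_i-x_j\rangle\ge\frac{W_{ij}-2}{40000\,Tn}-0.12k\ge\mu_{ij}-k/8.\qquad\square$$

## 6. Rounding

Let $\mathcal Y$ be the space of real $n\times m$ matrices whose columns sum to zero. Give it the norm
$$\|y\|_*=\max\Big\{\max_{j,g}|y_{jg}|,\ \max_{i,j}|\langle u_i,y_j\rangle|\Big\},$$
and put $\rho=1/(10n)$.

**Lemma 7.** For every $x'\in x+\mathcal Y$ with $\|x'-x\|_*\le\rho$, one can efficiently sample a matrix $Z\in x+\mathcal Y$ such that

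- $\mathbb EZ=x'$;
- $\|Z-x\|_*\le2n^3$ always;
- $Z$ is an acceptable allocation with probability at least $1-n^{-10}$.

The proof has three steps. We sample a small core of goods. We then assign all other goods while cancelling the resulting errors. Finally we round the core.

### Step 1: sampling the core

Let $\hat a_g$ be $a_g$ rounded up to a power of two, so that $a_g\le\hat a_g\le\min(1,2a_g)$. Let $r=\lceil\log_2(2m)\rceil$. Draw independent uniform $\xi_g\in[0,1]$, and for $0\le t\le r$ define
$$\pi_{g,t}=\max(2^{-t},\hat a_g),\qquad M_t=\{g:\xi_g\le\pi_{g,t}\},\qquad G_t=\mathrm{Id}+\sum_{g\in M_t}\frac{\omega_g}{\pi_{g,t}}c_gc_g^\top.$$
Here $\omega$ and $G$ are as in Lemma 3(c). The sets $M_t$ decrease from $M_0=M$ to the *core* $M_r$, which contains $g$ with probability $\hat a_g$.

We claim that, except with probability $(n^2+2)e^{-n}$,
$$\tfrac12G\preceq G_t\preceq2G\quad\text{for all }t,\tag{5}$$
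$$|M_r|\le n^3,\qquad\sum_{g\in M_r}(w_g^{ij})^2\le4W_{ij}+n\quad\text{for all }i,j.\tag{6}$$

For any $p\in[0,1]^M$,
$$\mathbb E\exp\Big(\sum_{g\in M_r}p_g\Big)\le\exp\Big((e-1)\sum_g\hat a_gp_g\Big)\le\exp\Big(4\sum_ga_gp_g\Big).$$
By Markov's inequality, each bound in (6) fails with probability at most $e^{-n}$.

For (5), put $\Gamma_g=\omega_gG^{-1/2}c_gc_g^\top G^{-1/2}$. Then $\|\Gamma_g\|\le2a_g/L$ and $\sum_g\Gamma_g\preceq\mathrm{Id}$. The matrices
$$Y_t=G^{-1/2}G_tG^{-1/2}-\mathrm{Id}=\sum_g\Big(\frac{\mathbf 1[g\in M_t]}{\pi_{g,t}}-1\Big)\Gamma_g$$
form a martingale in $t$. Matrix Bernstein applies to $Y_r$ with $R=V=2/L$. It gives $\Pr[\|Y_r\|\ge s]\le2ne^{-Ls/18}$ for $s\ge1/4$. Doob's inequality for the submartingale $(\|Y_t\|-1/4)_+$ then gives
$$\Pr[\max_t\|Y_t\|\ge1/2]\le4\,\mathbb E(\|Y_r\|-1/4)_+\le e^{-n}.$$
This proves the claim. If (5) or (6) fails, output $Z=x'$.

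### Step 2: assigning the goods outside the core

Start with $z=x'$. For $t=1,\dots,r$, process the goods $g\in D_t:=M_{t-1}\setminus M_t$ one at a time:

1. Assign $g$ to a random agent, using the current column $(z_{jg})_j$ as probabilities. Replace that column by the resulting unit vector. Let $\delta_j$ be the change in $z_{jg}$.
2. For every agent $j$ and every $e\in M_t$, subtract $\delta_j\,\dfrac{\omega_e}{\pi_{e,t}}\,c_e^\top G_t^{-1}c_g$ from $z_{je}$.

*Abort*, and output the current $z$, as soon as either of the following occurs:

- an entry of an unassigned good has moved from its initial value by more than $1/(4n)$;
- some $\langle u_i,z_j\rangle$ has moved from its initial value by more than $1$.

Column sums are preserved, because $\sum_j\delta_j=0$. Until an abort, all entries of unassigned goods lie in $[\frac1{2n},\frac3{2n}]$. So $\delta_j$ has conditional mean zero, conditional variance at most $2/n$, and absolute value at most $1$. In particular, $z$ is a martingale conditional on Step 1.

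Processing $g\in D_t$ changes the vector $(\langle u_i,z_j\rangle)_{i\in N}$ by
$$\delta_j\big(c_g-(G_t-\mathrm{Id})G_t^{-1}c_g\big)=\delta_jG_t^{-1}c_g.\tag{7}$$

**A variance bound.** If $g\in D_t$, then $a_g\le2^{-t}$, $\omega_g\ge1/2$ and $\pi_{g,t-1}=2^{1-t}$. By Lemma 3(c) and (5),
$$c_g^\top G^{-1}c_g\le\frac{4\cdot2^{-t}}L,\qquad\sum_{g\in D_t}c_gc_g^\top\preceq4\cdot2^{-t}G_{t-1}\preceq8\cdot2^{-t}G.$$
Also, (5) gives $G_t^{-1}\preceq2G^{-1}$ and $G_t^{-1}GG_t^{-1}\preceq4G^{-1}$. So for every $y\in\mathbb R^n$, using Cauchy–Schwarz for the first bound,
$$\max_{g\in D_t}(y^\top G_t^{-1}c_g)^2\le\frac{16\cdot2^{-t}}L\,y^\top G^{-1}y,\qquad\sum_{g\in D_t}(y^\top G_t^{-1}c_g)^2\le32\cdot2^{-t}\,y^\top G^{-1}y.$$

Fix $j$ and vectors $y_1,\dots,y_r$ determined by Step 1, and put $\Theta=\sum_t2^{-t}y_t^\top G^{-1}y_t$. The martingale with increments $\delta_j\,y_t^\top G_t^{-1}c_g$, stopped at an abort, therefore satisfies Freedman's inequality with
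$$R=4\sqrt{\Theta/L},\qquad V=64\Theta/n.\tag{8}$$

**Values rarely cause an abort.** By (7), the change in $\langle u_i,z_j\rangle$ is such a martingale, with every $y_t$ equal to the $i$th coordinate vector. Since $G\succeq\mathrm{Id}$, we have $\Theta\le1$. The change exceeds $1$ with probability $e^{-\Omega(\sqrt n)}$.

**Entries rarely cause an abort.** Here the union bound must not depend on $m$. Fix a good $e$. Let $t(e)$ be the last index with $e\in M_{t(e)}$, and put $\kappa_e=a_e/\pi_{e,t(e)}\le1$.

Up to sign, the total correction to $z_{je}$ is the martingale with $y_t=(\omega_e/\pi_{e,t})c_e$ for $t\le t(e)$ and $y_t=0$ afterwards. By Lemma 3(c),
$$\Theta\le\frac2L\sum_{t=1}^{t(e)}\frac{2^{-t}a_e}{\pi_{e,t}^2}\le\frac{6\kappa_e}L.$$
To see the last inequality, note that the terms with $2^{-t}\ge\hat a_e$ increase geometrically and sum to at most $2\kappa_e$. Any remaining terms decrease geometrically and sum to at most $\kappa_e$.

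By (8), the correction ever exceeds $1/(4n)$ with probability at most
$$2\exp\Big(-\frac{L}{13000\,n\sqrt{\kappa_e}}\Big)\le2n^{-20/\sqrt{\kappa_e}}\le2n^{-20}\kappa_e^2.$$
Over the randomness of Step 1,
$$\mathbb E\kappa_e^2\le\sum_{t\ge0:\ 2^{-t}\ge\hat a_e}2^{-t}(2^ta_e)^2\le2a_e.$$
Summing over $j$ and $e$, an entry causes an abort with probability at most $4n^{-19}\|a\|_1\le n^{-16}$.

Finally, by (8), a single step changes a value by at most $4/\sqrt L$ and an unassigned entry by at most $10/L$. So even after an abort, $z$ has entries in $[0,1]$ and satisfies $\|z-x\|_*\le3$.

### Step 3: rounding the core

Suppose there was no abort, and let $z$ now denote the matrix at the end of Step 2. Apply Bansal's theorem to the entries $z_{jg}$ with $g\in M_r$. At each step, name the following forms:

- the sum of each column that has a fractional entry;
- the $u_j$-weighted sum of row $j$ over $B_t^j$, for each pair $(j,t)$ such that at least four of these entries are fractional.

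Suppose $F$ entries are fractional. A column with a fractional entry has at least two, so there are at most $F/2$ forms of the first kind. Forms of the second kind involve disjoint sets of entries, so there are at most $F/4$ of them.

The theorem thus yields an allocation $Z$ with conditional mean $z$. Together with the earlier steps, this gives $\mathbb EZ=x'$. It also gives $\|Z-x\|_*\le3+|M_r|\le2n^3$. We now check (2).

**Top goods.** The count $|A_j\cap H_i|$ is the sum of three terms:

- the sum over $g\in H_i$ of the entry $(j,g)$ just before $g$ is assigned in Step 2, or at the start of Step 3 if $g$ is in the core;
- the sum of $\delta_j$ over the goods of $H_i$ assigned in Step 2;
- the sum $\sum_{g\in H_i}(Z_{jg}-z_{jg})$.

The first term lies in $[k/2,3k/2]$. Freedman's inequality applies to the second and (1) applies to the third, both with variance parameter at most $2k$. Each has absolute value at most $k/8$, except with probability $e^{-\Omega(k)}$. This gives the first condition in (2).

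**Envy.** The form for $(j,t)$ is preserved until at most three of its entries are fractional. Hence, if $f\in[0,1]^M$ is a multiple of $u_j$ on each $B_t^j$, then
$$|\langle f,Z_j-z_j\rangle|\le3(T+1).$$
Apply this to $f^{ij}$ in row $j$ and to $u_i$ in row $i$. Each $\langle u_i,z_l\rangle$ is within $1+\rho$ of $\langle u_i,x_l\rangle$, so Lemma 6 gives
$$u_i(A_j)-u_i(A_i)\le-\mu_{ij}+\frac k8+3+6(T+1)+\langle w^{ij},Z_j-z_j\rangle.\tag{9}$$

Put $s=\mu_{ij}+k/16$. By (6), the variance parameter of the last term in (9) is at most
$$\frac2n(4W_{ij}+n)\le320000\,Ts.$$
By (1), that term exceeds $s$ with probability at most $2\exp(-s/(10^8T))$. This is at most $2n^{-20}$ when $C$ is large enough. Outside this event, (9) is at most $3k/16+6T+9\le k/4$.

A union bound over all pairs $i,j$ and the earlier failure events completes the proof of Lemma 7. $\square$

## 7. Exact implementation

Let $\varphi$ be a linear functional on $\mathcal Y$ of dual norm $1$. Choose $x'$ with $\|x'-x\|_*\le\rho$ and $\varphi(x'-x)=\rho$, and apply Lemma 7. Then
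$$\mathbb E\big[\varphi(Z-x)\,\mathbf 1[Z\text{ is acceptable}]\big]\ge\rho-2n^3\cdot n^{-10}\ge\rho/2.$$
Since $\varphi(Z-x)\le2n^3$, with probability at least $\rho/(8n^3)$ we obtain
$$\text{an acceptable allocation }Z\text{ with }\varphi(Z-x)\ge\rho/4.\tag{10}$$
So no hyperplane separates $x$ from the finite set of acceptable allocations. Therefore $x$ is a convex combination of acceptable allocations. This lottery has exactly the marginals (4), and all its outcomes are EF-$2k$.

**Computing the lottery.** The point $x'$ can be found by linear programming, and (10) can be checked. So for any $\varphi$, an allocation satisfying (10) can be found in expected polynomial time. We combine such allocations by the standard averaging argument of Blackwell approachability.

For $j<n$ and $g\in M$, let $E_{jg}$ have entry $1$ at $(j,g)$, entry $-1$ at $(n,g)$, and zeros elsewhere. These $D=(n-1)m$ matrices form a basis of $\mathcal Y$, and $\|E_{jg}\|_*=1$.

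For each of the $2D$ targets $y=x\pm(\rho/4)E_{jg}$, generate acceptable allocations $X_1,X_2,\dots$ as follows. Let $R_t=\sum_{s\le t}(X_s-y)$. Obtain $X_{t+1}$ from (10), with $\varphi$ a positive multiple of $-\langle R_t,\cdot\rangle$, or arbitrary if $R_t=0$. Since $\varphi(y-x)\le\rho/4$, we have $\langle R_t,X_{t+1}-y\rangle\le0$. By induction, the squared Frobenius norm of $R_t$ is at most $tnm$. After polynomially many steps, the average $\bar X_y$ of the $X_s$ is entrywise within $\rho/(4D)$ of $y$.

Now let $\psi$ be any linear functional on $\mathcal Y$, and put $\lambda=\max_{j,g}|\psi(E_{jg})|$. Some target has $\psi(y-x)=\rho\lambda/4$, while $|\psi(\bar X_y-y)|\le\rho\lambda/4$. Thus $\psi(\bar X_y-x)\ge0$. Hence $x$ lies in the convex hull of the polynomially many allocations generated, and a linear program finds the weights.

The marginals equal $x$ regardless of the random choices made during this computation. This proves Theorem 1. $\square$

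## 8. Proof of Theorem 2

For $\{0,1\}$ valuations, EF-$c$ implies $v_i(A_i)\ge\max_jv_i(A_j)-c$. We use only this consequence. So both bounds also hold when $c$ counts goods added to $A_i$ together with goods removed from $A_j$, as in [4].

**(a)** Suppose a fixed matrix of marginals is a mixture of EF-$c$ allocations for every profile. By relabelling agents, the same is true of each of its row permutations, and hence of their average. So we may assume that all marginals equal $1/n$.

Let $p=\lfloor n/2\rfloor$ and $d=\lfloor p/400\rfloor$. There are $\sigma_1,\dots,\sigma_p\in\{\pm1\}^d$ such that
$$\sum_{i=1}^p|\langle\sigma_i,y\rangle|\ge\frac p2\|y\|_2\qquad\text{for all }y\in\mathbb R^d.\tag{11}$$
Indeed, choose the signs at random. For each unit vector $y$, Khintchine's inequality shows that the sum has mean at least $p/\sqrt2$. By symmetrization and the contraction principle, the expected supremum over unit vectors of its deviation from the mean is at most $4\,\mathbb E\|\sum_i\sigma_i\|_2\le4\sqrt{pd}\le p/5$.

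Following the replication idea of [11], take $p$ copies of each of $d$ types of goods. For each $i\le p$, take two agents whose values for the types are $(\mathbf 1+\sigma_i)/2$ and $(\mathbf 1-\sigma_i)/2$. If $n$ is odd, add an agent with zero valuation.

Given an allocation, let $y_j\in\mathbb R^d$ be the vector of type counts in $A_j$, minus $(p/n)\mathbf 1$. Then $\sum_jy_j=0$. Also $\|y_j\|_2\ge\sqrt d/3$, since $p/n\in[1/3,1/2]$. In an EF-$c$ allocation, an agent $l$ with type values $\nu_l$ therefore satisfies
$$v_l(A_l)-\frac{v_l(M)}n+c\ge\max_j\langle\nu_l,y_j\rangle\ge\frac1{2n}\sum_j|\langle\nu_l,y_j\rangle|.$$
Sum over the agents. By the triangle inequality within each pair and (11), the right side totals at least $p\sqrt d/12$. The total of the left side has expectation $nc$. Hence $c=\Omega(\sqrt n)$.

**(b)** Let $q=1/(16\Lambda)$ and $r=\lfloor\ln n/(2\ln(1/q))\rfloor$. We may assume $r\ge1$. Take $m=2nr$ goods, and set each $v_{ig}$ to $1$ independently with probability $q$, and to $0$ otherwise.

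Fix an allocation. We can choose $m/r-n=n$ disjoint sets of size $r$, each contained in a bundle. Since $q^r\ge n^{-1/2}$, a given agent values every bundle below $r$ with probability at most $(1-q^r)^n\le e^{-\sqrt n}$. This happens to at least half of the agents with probability at most $2^ne^{-n^{3/2}/2}$.

There are only $n^m=e^{O(n\log^2n)}$ allocations. So with probability $1-o(1)$, in every allocation at least half of the agents value some bundle at $r$ or more. By Markov's inequality, $\sum_{i,g}v_{ig}\le2qnm$ with probability at least $1/2$. Fix a profile with both properties.

Every EF-$c$ allocation has total value at least $n(r-c)/2$. The mechanism's expected total value is at most $(\Lambda/n)\cdot2qnm=nr/4$. Thus $c\ge r/2$. $\square$

In particular, for large $n$, any mechanism guaranteeing EF-$c$ must sometimes use a marginal larger than $n^{1/(4c+2)}/(16n)$. A TIE mechanism with constant $c$, if one exists, must depart from equal division by a polynomial factor.

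## References

1. G. Amanatidis, G. Birmpas, G. Christodoulou, E. Markakis. Truthful allocation mechanisms without payments: characterization and implications on fairness. EC 2017.
2. M. Babaioff, U. Feige, N. Manaker Morag. Truthful-in-expectation mechanisms for MMS approximation. FOCS 2026; arXiv:2604.27211.
3. N. Bansal. On a generalization of iterated and randomized rounding. STOC 2019; arXiv:1811.01597.
4. X. Bu, B. Tao. Truthful and almost envy-free mechanism of allocating indivisible goods: the power of randomness. arXiv:2407.13634.
5. M. B. Cohen, Y. T. Lee, C. Musco, C. Musco, R. Peng, A. Sidford. Uniform sampling for matrix approximation. ITCS 2015.
6. D. A. Freedman. On tail probabilities for martingales. *Annals of Probability* 3, 1975.
7. R. Freeman, J. Witkowski, J. Wortman Vaughan, D. M. Pennock. An equivalence between fair division and wagering mechanisms. *Management Science*, 2023.
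8. D. Blackwell. An analog of the minimax theorem for vector payoffs. *Pacific Journal of Mathematics* 6, 1956.
9. J. Garg, V. V. Narayan, Y. E. Shen. Designing truthful mechanisms for asymptotic fair division. arXiv:2512.10892.
10. M. Ma, B. Tao, F. Wang. Truthful-in-expectation mechanism with constant maximin-share guarantee. arXiv:2609.35670.
11. P. Manurangsi, R. Meka. Tight lower bound for multicolor discrepancy. arXiv:2504.18489.
12. P. Manurangsi, W. Suksompong. Almost envy-freeness for groups: improved bounds via discrepancy theory. *Theoretical Computer Science* 930, 2022.
13. R. A. Maronna. Robust M-estimators of multivariate location and scatter. *Annals of Statistics* 4, 1976.
14. P. Shende, M. Purohit. Strategy-proof and envy-free mechanisms for house allocation. *Journal of Economic Theory* 213, 2023.
15. J. A. Tropp. User-friendly tail bounds for sums of random matrices. *Foundations of Computational Mathematics* 12, 2012.
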